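\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\OC{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Diversity-Multiplexing Tradeoff of Arbitrary MIMO Relay Networks to Within a Sharp Factor of $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diversity-multiplexing tradeoff (DMT) $d(r)$ of Rayleigh fading relay networks with any topology, any numbers of antennas and any link strengths. The relays may be full-duplex, half-duplex with a static schedule, or half-duplex with a schedule chosen from all the channel gains. To each network we attach a curve $\delta$, defined by maximum-weight matchings, and we prove that $\frac34\,\delta(\frac43 r)\le d(r)\le\delta(r)$ at every multiplexing gain. The constant is optimal. We also extend the product formula of Zheng and Tse, as a lower bound, to arbitrary flows in a network. When the cuts contain no cycle of length at most $4h$, the factor $4/3$ can be replaced by $1+1/h$, whatever the size of the network. Exact evaluation of the DMT is shown to be NP-hard. The main tool is a joint lower-tail estimate for the log-determinants of all submatrices of a Gaussian matrix with an arbitrary variance profile. Its proof uses entropy and matrix scaling in place of eigenvalue distributions.
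\end{abstract}

\section{Introduction}

The diversity-multiplexing tradeoff (DMT) \cite{ZT} describes how much reliability a slow fading system must give up in order to increase its rate at high signal-to-noise ratio (SNR). For a single multiple-antenna (MIMO) link, it is given by a simple formula. A long-standing goal in cooperative communication is a comparable description for large networks, and especially for half-duplex relays, which cannot listen while they transmit.

The single relay is now well understood. Y\"uksel and Erkip \cite{YE} showed that compress-and-forward attains its cut-set bound in the DMT sense. L\'ev\^eque, Vignat and Y\"uksel \cite{LVY} expressed the static half-duplex MIMO tradeoff as a minimization problem, through an asymptotic analysis of spherical integrals. Karmakar and Varanasi \cite{KV} treated the dynamic case with the joint eigenvalue distribution of three correlated Wishart matrices. For single-antenna nodes, Pawar et al.~\cite{PAT} solved the case of non-interfering relays with equally strong links, and Kolte et al.~\cite{KOD} studied one relay with unequal links.

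For general networks, quantize-map-and-forward relaying comes within a constant of the cut-set bound \cite{ADT,OD,CTKS}. The DMT is therefore an outage exponent, and the problem is to evaluate it. The maximum diversity is known to equal the minimum cut \cite{SBK,OBK}, and the maximum full-duplex multiplexing gain equals the minimum cut rank \cite{SBK}. Cardone et al.~\cite{CTKS} used weighted matchings to compute the pre-log of the cut values for typical channel gains. Between the two end points, the results we know of concern particular protocols or particular families of networks. The DMT of general half-duplex networks is listed as open in \cite{KOD}.

Two difficulties stand in the way. First, a cut matrix with missing or unequal links is not unitarily invariant, and no usable eigenvalue density is available for it. Second, a half-duplex network involves exponentially many overlapping submatrices at once, whereas two of them already call for the analysis of \cite{LVY}.

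In this paper, we determine the whole DMT of every network to within a factor of $4/3$ in rate and diversity. A cut can fail because individual links are weak, or because strong links nearly cancel in a determinant. Counting only the first cause gives a combinatorial curve $\delta$, which is an upper bound on $d$. Our main result limits the effect of the second cause:
$$
\tfrac34\,\delta\left(\tfrac43 r\right)\le d(r)\le\delta(r).
$$
This holds for full-duplex, static and dynamic operation. The constant does not depend on the network, and it is attained by the $2\times2$ point-to-point channel. In this sense, no network suffers more from cancellations than a single $2\times2$ link does. The result is an approximation and not an exact formula. It does, however, belong to a family of bounds that determines both end points for every network, and we show that $\delta$ becomes exact as the cuts lose their short cycles.

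Section \ref{sec:model} gives the model, and Section \ref{sec:prelim} defines $d$ and $\delta$. Section \ref{sec:method} states the main theorem and reduces it to an estimate on log-determinants. Section \ref{sec:explicit} derives explicit bounds and treats sharpness, networks without short cycles and hardness. The estimate on log-determinants is proved in Section \ref{sec:logdet}.

\section{System Model}\label{sec:model}

A network consists of a source, a destination and finitely many relays, each with any number of antennas. Let $\mathcal J$ be the set of transmit antennas and $\mathcal I$ the set of receive antennas; a relay antenna has a copy in each set. The \emph{links} form an arbitrary set $E\subset\mathcal I\times\mathcal J$ of pairs of antennas at distinct nodes. Link $e$ has average SNR $P^{c_e}$, where $c_e>0$ is fixed and $P\to\infty$. The channel matrix $H\in\CC^{\mathcal I\times\mathcal J}$ is given by
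$$
H_e=P^{c_e/2}g_e\quad(e\in E),\qquad H_e=0\quad(e\notin E),
$$
where the $g_e$ are independent standard complex Gaussian variables that stay fixed during a codeword. Every node has a unit power constraint per codeword, and every receive antenna has independent unit-variance Gaussian noise. The destination knows $H$, and the source uses the fixed rate $r\log P$. The model of \cite{LVY} has one relay, all links present and $c_e=1$.

A \emph{state} $q$ specifies which relays listen and which transmit. A \emph{schedule} is a probability vector $t=(t_q)$ giving the fraction of time spent in each state. A \emph{static} schedule is fixed in advance. A \emph{dynamic} schedule may depend on all of $H$, as in \cite{KV}. We regard \emph{full-duplex} operation as the static case with a single state, in which all relays both listen and transmit.

The base of logarithms does not affect the DMT. It will be convenient to take $\log=\log_4$ throughout.

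\section{Preliminaries}\label{sec:prelim}

\subsection{Cut-Set Value and Diversity-Multiplexing Tradeoff}

For $A\subset\mathcal I$ and $B\subset\mathcal J$, let $H_{A,B}$ be the corresponding submatrix. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
L_{A,B}(H)\triangleq\log\det(I+H_{A,B}H_{A,B}^*)=\log\sum_{R,C}|\det H_{R,C}|^2 ,
\end{equation}
where the sum is over $R\subset A$ and $C\subset B$ with $|R|=|C|$. The empty minor is included and equals $1$.

A \emph{cut} $\Omega$ is a set of nodes that contains the source but not the destination. We use the subscript $(\Omega,q)$ for the pair $(A,B)$ in which $A$ consists of the antennas outside $\Omega$ that listen in state $q$, and $B$ of the antennas in $\Omega$ that transmit in state $q$. For a family $\varphi=(\varphi_{A,B})$ of nonnegative numbers, put
$$
\Psi(\varphi)=\min_\Omega\sum_qt_q\,\varphi_{\Omega,q}\quad\text{(static)},\qquad
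\Psi(\varphi)=\max_t\min_\Omega\sum_qt_q\,\varphi_{\Omega,q}\quad\text{(dynamic)}.
$$
In both cases, $\Psi$ is continuous, nondecreasing and positively homogeneous of degree one.

For each $H$, the capacity differs from $\Psi(L(H))$ by at most a constant that depends only on the numbers of antennas. The scheme achieving this needs no transmitter channel knowledge beyond the schedule \cite{ADT,OD,CTKS}. As usual, the DMT for long codewords is then the outage exponent
\begin{equation}\label{eq:d}
d(r)=\lim_{P\to\infty}\frac{-\log\PP\big(\Psi(L(H))<r\log P\big)}{\log P},\qquad r>0 .
\end{equation}
All our results are statements about (\ref{eq:d}). We do not need the limit to exist: lower bounds are proved for the limit inferior, and upper bounds for the limit superior. For the point-to-point channel with $p$ transmit antennas, $n$ receive antennas and $c_e=1$, the curve $d$ is piecewise linear with corners $(k,(p-k)(n-k))$ at the integers $k\le\min(p,n)$ \cite{ZT}.

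\subsection{The Link-Failure Curve}

A \emph{matching} is a set of links no two of which share a row or a column. Given link weights $\beta$, let $\nu_{A,B}(\beta)$ be the largest weight of a matching in $E\cap(A\times B)$, the empty matching being allowed. Egerv\'ary's theorem \cite[Ch.~17]{Sch} states that
\begin{equation}\label{eq:eg}
\nu_{A,B}(\beta)=\min\Big\{\sum_{i\in A}a_i+\sum_{j\in B}b_j\;:\;a,b\ge0,\ \ a_i+b_j\ge\beta_{ij}\text{ on }E\cap(A\times B)\Big\}.
\end{equation}
We define the \emph{link-failure curve} by
\begin{equation}\label{eq:delta}
\delta(r)=\min\Big\{\sum_{e\in E}\alpha_e\;:\;0\le\alpha_e\le c_e,\ \ \Psi(\nu(c-\alpha))\le r\Big\},\qquad r\ge0 .
\end{equation}
It is the least total attenuation of the links that brings the matching value of the network down to $r$.

The function $\delta$ is nonincreasing, and it is right-continuous by compactness. Multiplying $c-\alpha$ by $1-\varepsilon$ gives $\delta((1-\varepsilon)r)\le\delta(r)+\varepsilon\sum_ec_e$. Hence $\delta$ is continuous.

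\section{Computation Method}\label{sec:method}

\begin{thm}\label{thm:main}
For every network, in full-duplex, static or dynamic operation, and for all $r>0$ and $0\le\tau<1$,
\begin{equation}\label{eq:main}
(1-\tau^2)\,\delta\Big(\frac{2r}{1+\tau}\Big)\le d(r)\le\delta(r).
\end{equation}
In particular, $\tau=1/2$ gives $\frac34\,\delta(\frac43r)\le d(r)\le\delta(r)$.
\end{thm}

The theorem holds for each static schedule, so it also holds when $d$ and $\delta$ are both maximized over static schedules. The choice $\tau=0$ shows that the maximum diversity is $\delta(0)$. Letting $\tau\to1$ shows that $d(r)>0$ exactly when $r<\Psi(\nu(c))$.

We shall not try to identify the dominant outage event. Instead, we show that \emph{every} event can be imitated by attenuations $\alpha_e$ of the individual links, at no greater cost in probability. One vector $\alpha$ serves for all submatrices, and this is what allows us to handle half-duplex schedules. We write $x\cdot\alpha=\sum_ex_e\alpha_e$.

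\begin{thm}\label{thm:key}
Let $\OC_P$ be Borel sets of channel matrices with
$$
\liminf_{P\to\infty}\frac{-\log\PP(H\in\OC_P)}{\log P}=d<\infty .
$$
There exist a sequence $P\to\infty$, matrices $H^0\in\OC_P$ for which all the limits $\varphi_{A,B}=\lim L_{A,B}(H^0)/\log P$ exist, and a vector $\alpha$ with $0\le\alpha\le c$ and $\sum_e\alpha_e\le d$, such that the following holds. For all $A,B$, all $\lambda,\mu>0$, and every $x\ge0$ supported on $E\cap(A\times B)$ with row sums at most $\lambda$ and column sums at most $\mu$,
\begin{equation}\label{eq:key}
x\cdot\alpha\ \ge\ (1-\lambda\mu\tau^2)\,x\cdot c-(\lambda+\mu-2\lambda\mu\tau)\,\varphi_{A,B},
\qquad 0\le\tau\le\frac1{\max(\lambda,\mu)} .
\end{equation}
\end{thm}

The proof is postponed to Section \ref{sec:logdet}.

\emph{Proof of Theorem \ref{thm:main}.} For the upper bound, take $r'<r$ and a minimizer $\alpha$ for $\delta(r')$. The event that $|g_e|^2\le P^{-\alpha_e}$ for all $e$ has probability at least a constant times $P^{-\delta(r')}$. On this event, expanding each minor in (\ref{eq:CB}) as a sum over matchings gives
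$$
L_{A,B}(H)\le\nu_{A,B}(c-\alpha)\log P+O(1).
$$
Thus $\Psi(L(H))\le(r'+o(1))\log P$, and the network is in outage for large $P$. It follows that $d(r)\le\delta(r')$, and we let $r'\to r$.

For the lower bound, apply Theorem \ref{thm:key} to the outage events. Their exponent is finite by the upper bound. Since $H^0$ is in outage, $\Psi(\varphi)\le r$. Set
$$
\alpha'_e=\min\Big(c_e,\frac{\alpha_e}{1-\tau^2}\Big).
$$
Let $x$ be the indicator of a matching that attains $\nu_{A,B}(c-\alpha')$, with its links of weight zero removed. Inequality (\ref{eq:key}) with $\lambda=\mu=1$ gives
$$
\nu_{A,B}(c-\alpha')=x\cdot c-\frac{x\cdot\alpha}{1-\tau^2}\le\frac{2}{1+\tau}\,\varphi_{A,B}.
$$
This holds for all $A,B$, so $\Psi(\nu(c-\alpha'))\le 2r/(1+\tau)$. Therefore
$$
\delta\Big(\frac{2r}{1+\tau}\Big)\le\sum_e\alpha'_e\le\frac{d(r)}{1-\tau^2}.
$$
\hfill$\blacksquare$

\begin{rem}
The proof uses only the continuity, monotonicity and homogeneity of $\Psi$. It therefore applies equally to the cut-set values of multicast networks.
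\end{rem}

\section{Explicit Expressions and Bounds for the Tradeoff}\label{sec:explicit}

\subsection{A Zheng--Tse Formula for Flows}

Fix a static schedule $t$. A \emph{$(\lambda,\mu)$-packing} of a cut $\Omega$ is a family of vectors $x^q\ge0$ such that $x^q$ is supported on the links of the pair $(\Omega,q)$ and
$$
\sum_qx^q_e\le1,\qquad\sum_jx^q_{ij}\le\lambda t_q,\qquad\sum_ix^q_{ij}\le\mu t_q .
$$
Its \emph{value} is $\sum_qx^q\cdot c$. Let $D_\Omega(s)$ be the largest value of an $(s,s)$-packing.

The constraint $\alpha\le c$ in (\ref{eq:delta}) can be dropped without changing the minimum. After inserting (\ref{eq:eg}), the problem for each cut is a linear program. Taking its dual gives
\begin{equation}\label{eq:dual}
\delta(r)=\min_\Omega\max_{s\ge0}\,\{D_\Omega(s)-sr\}.
\end{equation}
Every line $D-sr$ in this formula has a parabola as its counterpart for the true DMT.

\begin{cor}\label{cor:flow}
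If every cut has a $(\lambda,\mu)$-packing of value at least $D>0$, then
\begin{equation}\label{eq:flow}
d(r)\ge\frac{(D-\lambda r)(D-\mu r)}{D},\qquad 0<r\le\frac D{\max(\lambda,\mu)} .
\end{equation}
\end{cor}

\emph{Proof.} Apply Theorem \ref{thm:key} to the outage events. Some cut satisfies $\sum_qt_q\varphi_{\Omega,q}\le r$; take its packing. If $t_q=0$, then $x^q=0$. For the other states, apply (\ref{eq:key}) to $x^q$ with parameters $(\lambda t_q,\mu t_q,\tau/t_q)$. Summing over $q$,
$$
d(r)\ge\sum_qx^q\cdot\alpha\ge(1-\lambda\mu\tau^2)D-(\lambda+\mu-2\lambda\mu\tau)r .
$$
Now take $\tau=r/D$. \hfill$\blacksquare$

When $c_e=1$, a single flow can provide all the packings. Send a flow of value $D$ from the source to the destination, with at most one unit on each link. Divide the amount on each link among the states in which that link is active. If, in state $q$, each antenna receives at most $\lambda t_q$ and sends at most $\mu t_q$, then (\ref{eq:flow}) holds. For the point-to-point channel, we have $D=pn$, $\lambda=p$ and $\mu=n$. The bound is then $(p-r)(n-r)$, which is exact at every corner of the Zheng--Tse curve.

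In the full-duplex case with $c_e=1$, we also obtain an approximate max-flow min-cut theorem. Let $F(s)$ be the maximum flow when each link has capacity $1$ and each transmit or receive antenna has capacity $s$. The ordinary max-flow min-cut theorem gives $F(s)=\min_\Omega D_\Omega(s)$. By linear programming duality, this equals $\inf_r\{\delta(r)+sr\}$. Theorem \ref{thm:main} yields
$$
\tfrac34F(s)\le\inf_{r>0}\{d(r)+sr\}\le F(s),\qquad s>0 .
$$
Each lower supporting line of the DMT can thus be located within a factor $4/3$ by one maximum flow computation.

\subsection{Sharpness, and Nodes with Equal Numbers of Antennas}

Suppose that every node has $n$ antennas, and that each ordered pair of nodes is either unconnected or joined by $n^2$ links with a common exponent. Let $\delta_1$ be the curve of the same network with $n=1$. Each $\nu_{\Omega,q}$ is convex and invariant under permutations of the rows, or of the columns, that belong to one node. Averaging over these permutations shows that $\alpha$ may be taken constant on each $n\times n$ block. For such weights, (\ref{eq:eg}) shows that $\nu_{\Omega,q}$ is $n$ times its single-antenna value. Hence, in all three modes of operation,
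$$
\delta(r)=n^2\,\delta_1(r/n).
$$
Theorem \ref{thm:main} thus reduces these MIMO networks to single-antenna networks.

For a single $n\times n$ link, $\delta(r)=n(n-r)$. At an integer $0<r<n$, the left side of (\ref{eq:main}) with $\tau=r/n$ equals $(n-r)^2=d(r)$. In particular, suppose that $d(r)\ge\kappa\,\delta(r/\kappa)$ for all networks. Taking $n=2$ and $r=1$ gives $1\ge4\kappa-2$, so $\kappa=3/4$ is optimal. Two such hops joined by a static half-duplex relay with $t=(\frac12,\frac12)$ give the same conclusion, with $r$ replaced by $2r$ in both curves.

\subsection{Networks Without Short Cycles}

View the links of a pair $(\Omega,q)$ as a bipartite graph on the antennas. A substantial gap between $d$ and $\delta$ can only come from short cycles in these graphs.

\begin{thm}\label{thm:girth}
Let $h\ge1$ be an integer. If none of the graphs $(\Omega,q)$ has a cycle of length at most $4h$, then, in all three modes of operation,
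$$
\delta\big((1+\tfrac1h)\,r\big)\le d(r)\le\delta(r).
$$
If all these graphs are forests, then $d=\delta$.
\end{thm}

No bound on the degrees or on the size of the network is assumed. The proof rests on a deterministic lemma, which is proved in the appendix.

\begin{lem}\label{lem:girth}
Let $G$ be a bipartite graph with no cycle of length at most $4h$. For every complex matrix $X$ supported on $G$,
$$
\log\det(I+XX^*)\ge\frac h{h+1}\,\nu(\beta)-C_G,
$$
where $\beta_e=\log\max(1,|X_e|^2)$, $\nu$ is the maximum matching weight in $G$, and $C_G$ depends only on $G$ and $h$.
\end{lem}

\emph{Proof of Theorem \ref{thm:girth}.} Put $\alpha_e=\min\{c_e,(-\log|g_e|^2/\log P)^+\}$. By Lemma \ref{lem:girth}, outage implies $\Psi(\nu(c-\alpha))\le(1+1/h)r+o(1)$, and hence $\sum_e\alpha_e\ge\delta((1+1/h)r)-o(1)$. For $0<\kappa<1$, Markov's inequality gives
$$
\PP\Big(\sum_e\alpha_e\ge z\Big)\le P^{-\kappa z}\prod_e\EE\max(1,|g_e|^{-2\kappa}),
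$$
and the expectations are finite. Letting $\kappa\to1$ proves the lower bound. For forests, let $h\to\infty$. \hfill$\blacksquare$

As an example, take an $n\times n$ channel with $c_e=1$ in which every antenna has exactly $k$ links. Then
$$
\frac kn\,(n-r)^2\le d(r)\le\delta(r)=k(n-r),\qquad 0<r\le n .
$$
Disjoint $k\times k$ blocks attain the lower bound when $r$ is a multiple of $n/k$. Graphs without short cycles approach the upper bound, in ratio, for each fixed $r/n<1$.

\subsection{Hardness of Exact Evaluation}

\begin{prop}
Computing $d(r)$ is NP-hard, even for full-duplex networks with $c_e=1$ and integer $r$.
\end{prop}

\emph{Proof.} We adapt Wood's reduction for network interdiction \cite{Wood}. An \emph{arc of weight $w$} consists of one transmit antenna linked to $w$ receive antennas at another node, none of these antennas having any other link. In a network made of arcs, all the graphs are forests, so $d=\delta$. By (\ref{eq:delta}), $d(r)$ is the minimum over cuts of the total weight of the outgoing arcs, after the $r$ heaviest have been discarded.

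Deciding whether a graph with $m>\binom k2$ edges has a clique of size $k\ge2$ is NP-hard. Given such a graph, put $r=m-\binom k2$ and $z=r+1$, and create a relay for each edge and each vertex. Join the source to each edge, and each edge to its two endpoints, by \emph{heavy} arcs of weight $zk+1$. Join each vertex to the destination by $z$ arcs of weight $1$.

If there is a $k$-clique, its vertices and edges together with the source form a cut of value $zk$. Conversely, consider a cut of value at most $zk$. At most $r$ heavy arcs leave it. It contains at most $k$ vertices, because $z(k+1)-r>zk$. Every edge with an endpoint outside the cut accounts for a distinct outgoing heavy arc. The vertices in the cut therefore span at least $\binom k2$ edges and form a $k$-clique. So $d(r)\le zk$ if and only if a $k$-clique exists. \hfill$\blacksquare$

The same proof shows that computing $\delta$ is NP-hard. In the full-duplex case, the difficulty lies in the minimum over cuts in (\ref{eq:dual}), since each cut requires only a linear program of polynomial size.

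\section{New Joint Asymptotics of Log-Determinants}\label{sec:logdet}

In this section, we prove Theorem \ref{thm:key}.

Entropy arguments in which complete bipartite graphs are extremal are familiar from the counting of graph homomorphisms \cite{GT}. For one matrix and an integer $s$, the moment $\EE\det(I+HH^*)^{-s}$ can in fact be written as a weighted homomorphism count, to which the reverse Sidorenko inequality of Sah et al.~\cite{SSSZ} applies. Here we need real weights and many overlapping submatrices, and we argue differently. We borrow two classical ideas: the principal partition of a submodular function \cite{Fuj}, and the reconstruction of a matrix from a submatrix of nearly maximal determinant \cite{GoT}.

$\bullet\;$\emph{Idea of the proof.} A matrix of rank $k$ is determined by a \emph{cross}, formed by $k$ independent rows and $k$ independent columns. Suppose that a cross can be drawn at random so that each row is used with probability at most $u$ and, independently, each column with probability at most $v$. Then each entry is used with probability at most $1-(1-u)(1-v)$, which limits the entropy per entry. We produce such crosses by scaling down the rows and columns that would otherwise be used too often. The total amount of scaling is controlled by the log-determinant.

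$\bullet\;$\emph{Step 1. Restriction to one class of matrices.} Work along a sequence of $P$ that attains the limit inferior. Remove from $\OC_P$ the matrices for which some $|g_e|$ exceeds $\log P$. Their probability decays faster than any power of $P$.

For $z\in\CC$ and an integer $\ell\ge0$, let $Q_\ell(z)$ be the half-open dyadic square of side $2^\ell$ that contains $z$. Put $N_e=\lceil c_e\log P\rceil$, so that $2^{N_e}\ge P^{c_e/2}$. Classify the remaining matrices by the squares $Q_{N_e}(H_e)$, $e\in E$, and by the integers
$$
\big\lfloor\log_2\max(|\det H_{R,C}|,1/P)\big\rfloor
$$
for all square submatrices. There are $(\log P)^{O(1)}$ classes, so some class $\OC'$ has probability at least $P^{-d-o(1)}$. Fix any $H^0\in\OC'$.

$\bullet\;$\emph{Step 2. Construction of $\alpha$.} For $0\le\ell<N_e$, the \emph{digit} $(e,\ell)$ records which quarter of $Q_{\ell+1}(H_e)$ contains $H_e$. Let $V_e$ be the set of digits of link $e$, and let $V=\bigcup_eV_e$. For $U\subset V$, let $f(U)$ be the joint entropy of the digits in $U$, conditionally on $H\in\OC'$. In base $4$, each digit has entropy at most $1$.

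On $\OC'$, the digits determine all the unit squares $Q_0(H_e)$. The density of $H_e$ is at most $P^{-c_e}$, so each joint value of the digits has conditional probability at most $P^{-\sum_ec_e}/\PP(H\in\OC')$. Therefore
\begin{equation}\label{eq:deficit}
|V|-f(V)\le(d+o(1))\log P .
\end{equation}
For $\theta\ge0$, define
$$
m(\theta)=\min_{U\subset V}\,\{f(U)-\theta|U|\},
$$
and choose a minimizer $U_\theta$ that is piecewise constant in $\theta$. The function $m$ is concave and piecewise linear, with slope $-|U_\theta|$ away from its corners. Clearly $m(0)=0$. Also $m(1)=f(V)-|V|$, because $f(V)\le f(U)+|V\setminus U|$. Hence the numbers
$$
\alpha_e(P)=\frac1{\log P}\int_0^1|U_\theta\cap V_e|\,d\theta
$$
satisfy $\sum_e\alpha_e(P)\le d+o(1)$ by (\ref{eq:deficit}). They also satisfy $0\le\alpha_e(P)\le c_e+o(1)$.

Pass to a subsequence along which $\alpha(P)$ and the bounded quantities $L_{A,B}(H^0)/\log P$ converge, and call the limits $\alpha$ and $\varphi_{A,B}$. This construction does not depend on the data in (\ref{eq:key}). From now on, fix $A,B,\lambda,\mu,x$, and put $\tau_*=1/\max(\lambda,\mu)$ and $D=x\cdot c$.

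$\bullet\;$\emph{Step 3. Scaling.} For nonnegative vectors $(a_i)_{i\in A}$ and $(b_j)_{j\in B}$, write $a(R)=\sum_{i\in R}a_i$, and similarly $b(C)$. Let
\begin{equation}\label{eq:Gamma}
\Gamma(a,b)=\frac1{\log P}\,\log\sum_{R,C}P^{-a(R)-b(C)}\,|\det H^0_{R,C}|^2 ,
\end{equation}
with $R,C$ as in (\ref{eq:CB}). The empty minor shows that $\Gamma\ge0$. For $0<\sigma\le\tau_*$, the minimum
$$
\psi(\sigma)=\min_{a,b\ge0}\,\big\{\Gamma(a,b)+\sigma\,(\lambda\,a(A)+\mu\,b(B))\big\}
$$
is therefore attained. Choose a minimizer $(a,b)$ and put $w(\sigma)=\lambda\,a(A)+\mu\,b(B)$. The function $\psi$ is concave, satisfies $0\le\psi\le\Gamma(0,0)$, and has derivative $w$ almost everywhere. Thus
\begin{equation}\label{eq:budget}
\int_0^{\tau_*}w(\sigma)\,d\sigma\le\Gamma(0,0)=\varphi_{A,B}+o(1).
\end{equation}
At the minimizer, let $\pi$ be the probability distribution on pairs $(R,C)$ that is proportional to the terms of the sum in (\ref{eq:Gamma}). Then $\partial\Gamma/\partial a_i=-\pi(i\in R)$ and $\partial\Gamma/\partial b_j=-\pi(j\in C)$. Increasing a coordinate cannot decrease the objective, so
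\begin{equation}\label{eq:marg}
\pi(i\in R)\le\lambda\sigma,\qquad\pi(j\in C)\le\mu\sigma .
\end{equation}
In the next two steps, $\sigma$ is fixed and all error terms are uniform in $\sigma$.

$\bullet\;$\emph{Step 4. A random cross determines the leading digits.} Call a square submatrix \emph{$K$-dominant} if every minor of the matrix, including the empty one, has modulus at most $K$ times that of its determinant. We use the following lemma, which is proved in the appendix.

\begin{lem}\label{lem:cross}
Let $K\ge1$ and $Y,Y'\in\CC^{A\times B}$. Suppose that $Y$ has a $K$-dominant submatrix with row set $R$, and that $Y'$ has one with column set $C$. If $|Y_{ij}-Y'_{ij}|\le3$ whenever $i\in R$ or $j\in C$, then all entries of $Y-Y'$ are $O(K^2)$. The implied constant depends only on $|A|$ and $|B|$.
\end{lem}

To each $H\in\OC'$, associate the scaled matrix $Y_{ij}=P^{-(a_i+b_j)/2}H_{ij}$ on $A\times B$. Let $Y^0$ correspond to $H^0$, and put $\Delta=\det(I+Y^0Y^{0*})^{1/2}\ge1$. Call $(R,C)$ \emph{good} if $\pi(R,C)\ge1/\log P$. A sample from $\pi$ is good with probability $1-O(1/\log P)$.

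A good pair is $K$-dominant in the matrix $Y$ of \emph{every} $H\in\OC'$, with $K=8\sqrt{\log P}$. Indeed, since $a,b\ge0$, for large $P$ we have
$$
|\det H^0_{R,C}|\ge|\det Y^0_{R,C}|\ge\Delta/\sqrt{\log P}>2/P .
$$
By the definition of the class, $|\det Y_{R,C}|\ge\Delta/(2\sqrt{\log P})$. The same definition bounds the modulus of every minor of $Y$ by $2\Delta+2/P\le4\Delta$.

For a link $e=(i,j)\in A\times B$, put $\ell_e=\min\{N_e,\lceil(a_i+b_j)\log P\rceil\}$. Let $S$ be the set of digits $(e,\ell)$ of these links with $\ell\ge\ell_e$. Draw $(R,C_1)$ and $(R_1,C)$ independently from $\pi$. Let $T$ be the set of digits in $S$ whose link has its row in $R$ or its column in $C$. By (\ref{eq:marg}), each digit of $S$ belongs to $T$ with probability at most
$$
\omega(\sigma)\triangleq1-(1-\lambda\sigma)(1-\mu\sigma).
$$

Suppose that both samples are good, and let $H,H'\in\OC'$ agree on the digits in $T$. For a link $e=(i,j)$ in the cross, $H_e$ and $H'_e$ lie in the same square of side $2^{\ell_e}\le2P^{(a_i+b_j)/2}$. Hence $|Y_e-Y'_e|\le2\sqrt2<3$. Entries outside $E$ vanish in both matrices. Lemma \ref{lem:cross} shows that all entries of $Y-Y'$ are $O(\log P)$.

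If a link $e=(i,j)$ has a digit in $S$, then $2^{\ell_e}\ge P^{(a_i+b_j)/2}$. Given the digits in $T$, there are consequently only $O(\log^2P)$ possibilities for $Q_{\ell_e}(H_e)$. Thus $f(S)-f(T)=O(\log\log P)$ when both samples are good. In all other cases, $f(S)-f(T)\le|V|=O(\log P)$. Averaging over the samples gives
\begin{equation}\label{eq:cross}
\EE_T\,[f(S)-f(T)]=O(\log\log P).
\end{equation}

$\bullet\;$\emph{Step 5. Almost all leading digits lie in $U_\theta$.} Put $\gamma=(\log P)^{-1/2}$, $\theta=\omega(\sigma)+\gamma$ and $U=U_\theta$. For every outcome of $T$,
\begin{align*}
\theta\,|S\setminus U|&\le f(U\cup S)-f(U)\\
&=[f(U\cup T)-f(U)]+[f(U\cup S)-f(U\cup T)]\\
&\le|T\setminus U|+f(S)-f(T).
\end{align*}
The first line is the minimality of $U$. The last holds because each digit has entropy at most $1$ and conditioning reduces entropy. Now $\EE_T|T\setminus U|\le\omega(\sigma)|S\setminus U|$. Together with (\ref{eq:cross}), this gives $\gamma|S\setminus U|=O(\log\log P)$, so $|S\setminus U|=o(\log P)$.

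Define $\xi(\theta)=\sum_ex_e|U_\theta\cap V_e|/\log P$. For each link $e=(i,j)\in A\times B$, we have $|S\cap V_e|\ge(c_e-a_i-b_j)^+\log P-1$. The bounds on the row and column sums of $x$ then give
\begin{equation}\label{eq:level}
\xi(\omega(\sigma)+\gamma)\ge\sum_{e=(i,j)}x_e\,(c_e-a_i-b_j)^+-o(1)\ge(D-w(\sigma))^+-o(1).
\end{equation}

$\bullet\;$\emph{Step 6. Integration over the scalings.} On $[0,\tau_*]$, the function $\omega$ increases from $0$ to $1$. Its derivative $\omega'(\sigma)=\lambda+\mu-2\lambda\mu\sigma$ is nonnegative and decreasing. Since $\xi$ is bounded, (\ref{eq:level}) yields
$$
x\cdot\alpha(P)=\int_0^1\xi(\theta+\gamma)\,d\theta+O(\gamma)\ge\int_0^{\tau_*}\omega'(\sigma)\,(D-w(\sigma))^+\,d\sigma-o(1).
$$
Fix $\tau\in[0,\tau_*]$. For $\sigma\le\tau$, the last integrand is at least $\omega'(\tau)(D-w(\sigma))$. For $\sigma>\tau$, it is at least $\omega'(\sigma)D-\omega'(\tau)w(\sigma)$. Using (\ref{eq:budget}) and letting $P\to\infty$, we obtain
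\begin{align*}
x\cdot\alpha&\ge(1-\omega(\tau))D+\omega'(\tau)\,(\tau D-\varphi_{A,B})\\
&=(1-\lambda\mu\tau^2)D-(\lambda+\mu-2\lambda\mu\tau)\,\varphi_{A,B}.
\end{align*}
This is (\ref{eq:key}), and Theorem \ref{thm:key} is proved. \hfill$\blacksquare$

\section{Conclusion and Perspectives}

The DMT of every Rayleigh fading relay network agrees, to within a factor of $4/3$ in rate and diversity, with a curve defined by matchings. This holds for full-duplex relays and for static and dynamic half-duplex relays. The factor is attained by square MIMO links, and it tends to one when short cycles are excluded. No joint eigenvalue distribution is needed for any number of relays.

Two questions remain open. The first is whether the DMT of a single cut with an arbitrary variance profile has an exact and efficient description; our hardness result does not rule this out. The second concerns dynamic schedules based only on local channel knowledge. Their tradeoff lies between the static and dynamic tradeoffs studied here, but we have not determined it to within the same factor.

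\appendix

\emph{Proof of Lemma \ref{lem:girth}.} Put $\rho=h/(h+1)$. We first prove that an $N\times N$ matrix $Y$ with nonzero diagonal, whose bipartite support graph has no cycle of length at most $4h$, satisfies
\begin{equation}\label{eq:rank}
\mathrm{rank}\,Y\ge\rho N .
\end{equation}
The use of matrix scaling to bound rank comes from \cite{BDWY,DSW}. The functional that defines our scaling is that of the Bethe permanent \cite{Von}.

Order the strongly connected components of the directed graph $\{i\to j:Y_{ij}\ne0\}$ so that $Y$ is block triangular. Its rank is at least the sum of the ranks of the diagonal blocks, so we may assume that there is one component. Every nonzero entry then lies on a directed cycle, and hence in a perfect matching of the support.

Fix $0<\eta<1$. Maximize
$$
\sum_{Y_{ij}\ne0}\Big(x_{ij}\ln\frac{|Y_{ij}|^2}{x_{ij}}+(1-x_{ij})\ln(1-x_{ij})\Big)
$$
over all $x\ge0$ on the support of $Y$ whose row and column sums equal $1-\eta$. Some feasible point is positive on the whole support. The derivative of $-x\ln x$ at $0$ is $+\infty$, while the other terms have bounded derivatives. A maximizer is therefore positive on the support. The Lagrange conditions say that $\ln\big(|Y_{ij}|^2/(x_{ij}(1-x_{ij}))\big)$ is the sum of a function of $i$ and a function of $j$. Scaling the rows and columns of $Y$ thus gives a matrix $Z$ of the same rank with $|Z_{ij}|^2=x_{ij}(1-x_{ij})$.

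Let $Zv=0$ with $\|v\|=1$. If $Z_{ij}\ne0$, apply the Cauchy--Schwarz inequality to $Z_{ij}v_j=-\sum_{k\ne j}Z_{ik}v_k$. Since $\sum_{k\ne j}x_{ik}\le1-x_{ij}$ and $x_{ij}<1$, we get
\begin{equation}\label{eq:row}
x_{ij}|v_j|^2\le\sum_{k\ne j:\,Z_{ik}\ne0}(1-x_{ik})|v_k|^2 .
\end{equation}
Fix a column $j_0$, and let $J_p$ be the set of columns at distance $2p$ from it, for $0\le p\le h$. By the assumption on cycles, every other vertex within distance $2h$ has a unique neighbor closer to $j_0$, which we call its parent. For $k\in J_p$ with $p\ge1$, let $y_k$ be the value of $x$ on the edge to its parent, and put $y_{j_0}=0$. Set $m_p=\sum_{k\in J_p}(1-y_k)|v_k|^2$. Summing (\ref{eq:row}) over all $j\in J_p$ and all children $i$ of $j$ gives
$$
m_{p+1}\ge m_p-\eta\sum_{j\in J_p}|v_j|^2,\qquad p<h .
$$
Hence $m_p\ge|v_{j_0}|^2-\eta$ for all $p\le h$. Since $\sum_pm_p\le1$, it follows that $|v_{j_0}|^2\le1/(h+1)+\eta$. Every diagonal entry of the orthogonal projection onto $\ker Z$ obeys this bound. Taking the trace and letting $\eta\to0$ proves (\ref{eq:rank}).

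Now let $X$ be as in the lemma, with $\nu(\beta)>0$; the other case is trivial. Take a maximum-weight matching whose links have positive weight, and a minimizer $(a,b)$ in (\ref{eq:eg}). Then $a_i+b_j=\beta_{ij}$ on the matching, and $a,b$ vanish on unmatched rows and columns. Restrict $X$ to the matched rows and columns, with the matching on the diagonal, and put $Y_{ij}=2^{-a_i-b_j}X_{ij}$. The matrix $Y$ belongs to the compact set $\mathcal Y$ of matrices supported on this part of $G$ whose entries have modulus at most $1$ and whose diagonal entries have modulus $1$.

List the rows by decreasing $a_i$ and, separately, the columns by decreasing $b_j$. Call a set of rows or columns \emph{early} if it contains at least $\rho k$ of the first $k$ in its list, for every $k$. In a matrix of $\mathcal Y$, any $k$ rows have rank at least $\rho k$, by (\ref{eq:rank}) applied to a principal submatrix. The greedy row basis is therefore early, and so is the greedy column basis. A row basis and a column basis intersect in a nonsingular submatrix. Thus the maximum of $|\det Y_{R,C}|$ over early sets $R,C$ of equal size is positive on $\mathcal Y$.

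By compactness, this maximum is at least some $\varepsilon>0$. There are finitely many matchings and orders, so $\varepsilon$ can be chosen to depend only on $G$ and $h$. For early sets, summation by parts gives $a(R)+b(C)\ge\rho\,\nu(\beta)$. Some minor of $X$ therefore satisfies $|\det X_{R,C}|^2\ge\varepsilon^2\,4^{\rho\nu(\beta)}$, and (\ref{eq:CB}) completes the proof. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma \ref{lem:cross}.} Let $Y_{R,C_1}$ be $K$-dominant, and put $W=Y_{A,C_1}Y_{R,C_1}^{-1}$. By Cramer's rule and the Schur complement formula, every nonzero entry of $W$ or of $Y-WY_{R,B}$ is, up to sign, a minor of $Y$ divided by $\det Y_{R,C_1}$. These entries therefore have modulus at most $K$. This remains true when $R$ is empty, with $WY_{R,B}=0$. In the same way, there is a matrix $W'$ such that the entries of $W'$ and of $Y'-Y'_{A,C}W'$ have modulus at most $K$.

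Write $\approx$ when two matrices differ by $O(K^2)$ in each entry. Using these two approximations and the hypothesis on the cross, we find
$$
Y\approx WY_{R,B}\approx WY'_{R,B}\approx WY'_{R,C}W'\approx WY_{R,C}W'\approx Y_{A,C}W'\approx Y'_{A,C}W'\approx Y' .
$$
\hfill$\blacksquare$

\end{document}
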